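# Quotient bundles on the Fargues–Fontaine curve via a pencil of maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Hong's classification of the quotient bundles of a vector bundle on the Fargues–Fontaine curve. The original proof uses the dimension theory of diamonds and a long combinatorial inequality. We use neither. We choose two maps $f,g$ for which a certain resultant is nonzero, and show that $f+tg$ is surjective for all but finitely many scalars $t$. The same method gives Hong's classification of subsheaves in a few lines.

## 1. Introduction

Let $E$ be a finite extension of $\mathbb Q_p$, let $F$ be an algebraically closed perfectoid field of characteristic $p$, and let $X=X_{E,F}$ be the schematic Fargues–Fontaine curve. Every vector bundle $\mathcal V$ on $X$ is a direct sum of stable bundles $\mathcal O(\lambda)$, $\lambda\in\mathbb Q$. We fix such a decomposition and write $\mathcal V^{\le\mu}$ for the sum of the summands with $\lambda\le\mu$. We define $\mathcal V^{>\mu}$ and $\mathcal V^{\ge\mu}$ in the same way.

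The *slope sequence* of $\mathcal V$ is the nondecreasing list to which each summand $\mathcal O(\lambda)$ contributes $\operatorname{rk}\mathcal O(\lambda)$ copies of $\lambda$. Two bundles are isomorphic if and only if their slope sequences agree. Throughout, $\mathcal E$ and $\mathcal F$ are vector bundles on $X$ with slope sequences
$$a_1\le\dots\le a_r\qquad\text{and}\qquad b_1\le\dots\le b_s,$$
and we put $a_i=+\infty$ for $i>r$.

**Theorem 1** (Hong [H1, Theorem 1.1.2]). *The following are equivalent.*

* **(a)** *There is a surjection $\mathcal E\to\mathcal F$.*
* **(b)** *For every $\mu\in\mathbb Q$ we have $\operatorname{rk}\mathcal E^{\le\mu}\ge\operatorname{rk}\mathcal F^{\le\mu}$, with equality if and only if $\mathcal E^{\le\mu}\cong\mathcal F^{\le\mu}$.*
* **(c)** *For each $j=1,\dots,s$, either $a_{j+1}\le b_j$, or $a_i=b_i$ for all $i\le j$.*

Condition (c) is Hong's condition on Harder–Narasimhan polygons. Indeed, place the right endpoints of both polygons at the origin. Then $b_j$ is the slope of $\mathrm{HN}(\mathcal F)$ on $[-j,-j+1]$, and $a_{j+1}$ is the slope of $\mathrm{HN}(\mathcal E)$ on $[-j-1,-j]$. The polygons agree on $[-j,0]$ exactly when $a_i=b_i$ for all $i\le j$.

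### Previous work

The hard part of Theorem 1 is the existence of a surjection. Birkbeck, Feng, Hansen, Hong, Li, Wang and Ye [BFH+] constructed surjections onto semistable bundles as the first step in classifying extensions of semistable bundles. They represent the space of maps $\mathcal E\to\mathcal F$ by a locally spatial diamond, stratify it by the isomorphism class $\mathcal Q$ of the image, and compute the dimension of each stratum.

Hong [H1] proved Theorem 1 by this method. It reduces the problem to showing that
$$\deg(\mathcal E^\vee\otimes\mathcal Q)^{\ge0}+\deg(\mathcal Q^\vee\otimes\mathcal F)^{\ge0}<\deg(\mathcal E^\vee\otimes\mathcal F)^{\ge0}+\deg(\mathcal Q^\vee\otimes\mathcal Q)^{\ge0}$$
for every possible proper image $\mathcal Q$, once common summands of $\mathcal E$ and $\mathcal F$ are removed. He proves this inequality by a series of reductions on polygons. In a separate paper [H2] he adapted the method to classify subsheaves.

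Chen–Tong [CT] and Hong [H3] later extended the classification in [BFH+] to extensions of arbitrary bundles. We know of no earlier proof of Theorem 1 that avoids diamonds.

### What is new

We prove Theorem 1 in full using only the four standard facts about $X$ listed in §2 and linear algebra. The proof has no diamonds, Banach–Colmez spaces, relative curves, dimension counts or degree inequalities. It uses no result proved in [BFH+], [CT] or [H1]–[H3]. We also reprove the main theorem of [H2] (Theorem 5 below).

The idea is that, although $X$ is not of finite type over $E$, its proper closed subsets are finite and $E$ is infinite. We find a pencil $f+tg$ whose members are all surjective outside *one* finite set of points. We also arrange that each point of this set rules out only finitely many $t\in E$.

Some ingredients are old. General position arguments for globally generated bundles on varieties go back to Serre and Atiyah [A]; see also Kleiman [Kl]. The bidiagonal matrix in §3 is a Kronecker block. Hong and Larson use such a matrix, with the same two minors, to write down surjections on $\mathbb P^1$ [H1, Appendix A], following Eisenbud and Harris [EH, Proposition 6.30]. Here it serves only to show that a polynomial is nonzero, so fractional slopes cause no difficulty. The easy implications and the removal of a common summand in §4 are essentially as in [H1].

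## 2. Standard facts and two lemmas

We use the following results of Fargues and Fontaine [FF].

* **(F1)** $X$ is an integral, regular, Noetherian $E$-scheme of dimension one. It has infinitely many closed points, and any two of them are linearly equivalent [FF, Théorème 6.5.2].
* **(F2)** $\mathcal O(0)=\mathcal O_X$, and $\mathcal Hom(\mathcal O(\lambda),\mathcal O(\mu))$ is a direct sum of copies of $\mathcal O(\mu-\lambda)$ [FF, Proposition 5.6.23].
* **(F3)** $H^0(X,\mathcal O(\lambda))\ne0$ if and only if $\lambda\ge0$ [FF, §8.2].
* **(F4)** Every vector bundle on $X$ is a direct sum of bundles $\mathcal O(\lambda)$, with uniquely determined multiplicities [FF, Théorème 8.2.10]; see also Kedlaya [Ke, Theorem 4.5.7].

Let $\eta$ be the generic point of $X$. For any point $x\in X$, closed or generic, the residue field $k(x)$ is an extension of $E$. We write $\mathcal V(x)$ for the fibre of a bundle $\mathcal V$ at $x$, and $f(x)$ for the value at $x$ of a section or bundle map $f$. By Nakayama's lemma, a bundle map is surjective if it is surjective on every fibre.

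**Lemma 2.** *If $\lambda\ge0$, then $\mathcal V=\mathcal O(\lambda)$ is generated by global sections.*

*Proof.* By Nakayama's lemma, it suffices to show that the values of global sections span $\mathcal V(x)$ over $k(x)$ for each closed point $x$. By (F3) there is a nonzero section $\sigma$. Let $m\ge 0$ be its order of vanishing at $x$. By (F1) there is a rational function $z$ with divisor $y-x$ for some closed point $y\ne x$. Then $\tau=z^m\sigma$ is a global section with $\tau(x)\ne0$.

By (F2), the bundle $\mathcal End(\mathcal V)$ is trivial. So the values at $x$ of the global endomorphisms $e$ of $\mathcal V$ span $\operatorname{End}_{k(x)}\mathcal V(x)$. Hence the values of the sections $e\tau$ span $\mathcal V(x)$. ∎

We now write maps as matrices. Fix a nonempty open set $U\subset X$ on which all summands of $\mathcal E$ and $\mathcal F$ are trivial, and choose a basis of each summand over $U$. At each of the finitely many points outside $U$, choose a basis of the fibre of each summand. List the basis vectors in order of increasing slope. At every point, the $i$-th basis vector of $\mathcal E$ then lies in a summand $\mathcal O(a_i)$, and the $j$-th basis vector of $\mathcal F$ lies in a summand $\mathcal O(b_j)$.

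Let $H=\operatorname{Hom}(\mathcal E,\mathcal F)$, an $E$-vector space. For $f\in H$ and $x\in X$, the value $f(x)$ is now an $s\times r$ matrix over $k(x)$. Put
$$M_x=\text{the }k(x)\text{-span of }\{f(x): f\in H\}.$$
If $a_i\le b_j$, the direct summand $\mathcal Hom(\mathcal O(a_i),\mathcal O(b_j))$ of $\mathcal Hom(\mathcal E,\mathcal F)$ is globally generated, by (F2) and Lemma 2. Therefore, for every $x\in X$,
$$M_x\text{ contains every matrix supported on the positions }(j,i)\text{ with }a_i\le b_j.\tag{1}$$

An element of $M_x$ need not be the value of a global map. The next lemma shows that this does not matter when we only want finitely many polynomials to be nonzero.

**Lemma 3.** *Let $V$ be an $E$-vector space. For $i=1,\dots,m$, let $k_i$ be a field containing $E$, let $\rho_i\colon V\to k_i^{n_i}$ be an $E$-linear map, and let $\Phi_i$ be a polynomial over $k_i$ in $n_i$ variables. Suppose that $\Phi_i$ is nonzero at some point of the $k_i$-span of $\rho_i(V)$. Then there is $v\in V$ with $\Phi_i(\rho_i(v))\ne0$ for all $i$.*

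*Proof.* Choose $v_1,\dots,v_N\in V$ whose images generate each of these $m$ finite-dimensional spans. Then each polynomial
$$\Psi_i=\Phi_i\bigl(T_1\rho_i(v_1)+\dots+T_N\rho_i(v_N)\bigr)\in k_i[T_1,\dots,T_N]$$
is nonzero. Applying a suitable $E$-linear form $k_i\to E$ to its coefficients gives a nonzero polynomial $\psi_i\in E[T_1,\dots,T_N]$. Since $E$ is infinite, the product $\psi_1\cdots\psi_m$ is nonzero at some $c\in E^N$. The linear form sends $\Psi_i(c)$ to $\psi_i(c)$, so $\Psi_i(c)\ne0$ for all $i$. Take $v=\sum c_nv_n$. ∎

## 3. Constructing a surjection

**Proposition 4.** *If $a_{j+1}\le b_j$ for $j=1,\dots,s$, then there is a surjection $\mathcal E\to\mathcal F$.*

*Proof.* We may assume $s\ge1$. Then $r\ge s+1$, because $a_{s+1}$ is finite.

For an $s\times r$ matrix $A$, let $\Delta(A)$ be the minor on columns $1,\dots,s$, and let $\Delta'(A)$ be the minor on columns $2,\dots,s+1$. For two such matrices, put
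$$R(A,B)=\operatorname{Res}\bigl(\Delta(uA+vB),\ \Delta'(uA+vB)\bigr),$$
the resultant of two binary forms of degree $s$ in $u,v$. This is a polynomial with integer coefficients in the entries of $A$ and $B$. Over any field, $R(A,B)\ne0$ implies that the two forms have no common zero other than $(0,0)$. In that case $A+tB$ has rank $s$ for every scalar $t$.

For $f,g\in H$, the expression $R(f,g)$ is a regular function on $U$. If it is nonzero at $\eta$, its zeros together with $X\setminus U$ form a finite set $Z(f,g)$, and
$$f(x)+t\,g(x)\text{ is surjective for all }x\notin Z(f,g)\text{ and all }t\in E.\tag{2}$$

Define $s\times r$ matrices $P$ and $Q$ by
$$uP+vQ=\begin{pmatrix}u&v&&&0&\cdots&0\\ &\ddots&\ddots&&\vdots&&\vdots\\ &&u&v&0&\cdots&0\end{pmatrix},$$
with $u$ in the positions $(j,j)$, $v$ in the positions $(j,j+1)$, and zeros elsewhere. Since $a_j\le a_{j+1}\le b_j$, statement (1) shows that $P,Q\in M_x$ for every $x\in X$. The two minors of $uP+vQ$ are $u^s$ and $v^s$. Hence
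$$R(P,Q)=\pm1\qquad\text{and}\qquad\Delta(P)=1.$$

*Choice of $f$.* Apply Lemma 3 to $H\oplus H$, evaluation at $\eta$, and the polynomial $R$, which is nonzero at $(P,Q)\in M_\eta\oplus M_\eta$. This gives $f,g_0\in H$ with $R(f(\eta),g_0(\eta))\ne0$. By (2) with $t=0$, the map $f(x)$ is surjective for all $x$ outside the finite set $S=Z(f,g_0)$.

*Choice of $g$.* Apply Lemma 3 to $H$ and evaluation at the points of $\{\eta\}\cup S$, with the following polynomials:

* at $\eta$, the polynomial $B\mapsto R(f(\eta),B)$, which is nonzero at $g_0(\eta)\in M_\eta$;
* at each $x\in S$, the polynomial $\Delta$, which is nonzero at $P\in M_x$.

This gives $g\in H$ such that $R(f(\eta),g(\eta))\ne0$ and $g(x)$ is surjective for all $x\in S$.

*Choice of $t$.* At every point $x\in X$, at least one of $f(x)$ and $g(x)$ now has a nonzero $s\times s$ minor. The corresponding minor of $f(x)+t\,g(x)$ is a nonzero polynomial in $t$, because its constant term or its coefficient of $t^s$ is nonzero. So for each $x$, the map $f(x)+t\,g(x)$ is surjective for all but at most $s$ values of $t$.

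Since $Z(f,g)$ is finite and $E$ is infinite, some $t\in E$ makes $f+tg$ surjective at every point of $Z(f,g)$. By (2), it is surjective at all other points too. ∎

## 4. Proof of Theorem 1

By (F2) and (F3),
$$\operatorname{Hom}(\mathcal O(\lambda),\mathcal O(\lambda'))=0\quad\text{for }\lambda>\lambda'.\tag{3}$$

**(a) ⇒ (b).** By (3), the surjection $\mathcal E\to\mathcal F\to\mathcal F^{\le\mu}$ kills $\mathcal E^{>\mu}$. So $\mathcal E^{\le\mu}$ surjects onto $\mathcal F^{\le\mu}$, which gives the inequality of ranks. If the ranks are equal, this surjection is an isomorphism. Conversely, isomorphic bundles have equal rank.

**(b) ⇒ (c).** Suppose that $a_{j+1}>b_j$, and put $\mu=b_j$. Then
$$\operatorname{rk}\mathcal E^{\le\mu}\le j\le\operatorname{rk}\mathcal F^{\le\mu}.$$
By (b), both ranks equal $j$ and the two bundles are isomorphic. Thus $a_i=b_i$ for all $i\le j$.

**(c) ⇒ (a).** If $a_{j+1}\le b_j$ for all $j\le s$, apply Proposition 4. Otherwise, let $l\le s$ be the largest index with $a_{l+1}>b_l$, and put $\mu=b_l$. By (c), $a_i=b_i$ for all $i\le l$. We have $a_{l+1}>\mu$, and if $l<s$ then also
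$$b_{l+1}\ge a_{l+2}\ge a_{l+1}>\mu.$$
So $\mathcal E^{\le\mu}$ and $\mathcal F^{\le\mu}$ both have slope sequence $b_1,\dots,b_l$, and they are isomorphic.

The bundles $\mathcal E^{>\mu}$ and $\mathcal F^{>\mu}$ have slope sequences $a_{l+1},\dots,a_r$ and $b_{l+1},\dots,b_s$. By the maximality of $l$, they satisfy the hypothesis of Proposition 4, so there is a surjection $\mathcal E^{>\mu}\to\mathcal F^{>\mu}$. Its direct sum with an isomorphism $\mathcal E^{\le\mu}\to\mathcal F^{\le\mu}$ is a surjection $\mathcal E\to\mathcal F$. ∎

## 5. Subsheaves, and final remarks

Injectivity can be tested at the generic point, so the classification of subsheaves needs no pencil.

**Theorem 5** (Hong [H2]). *The following are equivalent.*

* **(a)** *There is an injective map of sheaves $\mathcal E\to\mathcal F$.*
* **(b)** *$\operatorname{rk}\mathcal E^{\ge\mu}\le\operatorname{rk}\mathcal F^{\ge\mu}$ for every $\mu\in\mathbb Q$.*
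* **(c)** *$r\le s$, and $a_i\le b_{s-r+i}$ for $i=1,\dots,r$.*

*Proof.* By (3), an injection maps $\mathcal E^{\ge\mu}$ into $\mathcal F^{\ge\mu}$, so (a) implies (b). Taking $\mu=a_i$ in (b) shows that at least $r-i+1$ of the $b_j$ are $\ge a_i$, which gives (c).

Assume (c). By (1), $M_\eta$ contains the matrix whose last $r$ rows form the identity and whose other rows are zero. Lemma 3, applied to the minor on the last $r$ rows, gives $f\in H$ with $f(\eta)$ injective. Since $\mathcal E$ is torsion-free, $f$ is injective. ∎

**Remarks.**

1. Hong also states Theorem 1 on the adic Fargues–Fontaine curve. Pullback from $X$ to the adic curve is an equivalence on vector bundles [KL, Theorem 8.7.7], and it preserves surjections. The proof of (a) ⇒ (b) is the same there. So the adic statement follows.

2. The only property of the field $E$ used above is that it is infinite. The proofs therefore apply wherever (F1)–(F4) hold over an infinite field. This includes the equal-characteristic Fargues–Fontaine curve and, with slopes restricted to $\mathbb Z$, the projective line over an infinite field.

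3. The argument does not determine the kernel of the surjection. It does not reprove the classifications of extensions in [BFH+], [CT] and [H3].
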